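\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, parskip, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{bij}[theorem]{Bijection}
\numberwithin{equation}{section}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sptb}{\overline{\operatorname{spt}}}
\newcommand{\Mspt}{\operatorname{M2spt}}
\newcommand{\ospt}{\operatorname{ospt}}
\newcommand{\sptcrank}{\operatorname{sptcrank}}
\newcommand{\SA}{\mathrm{S}}
\newcommand{\SB}{\overline{\mathrm{S}}}
\newcommand{\STwo}{\mathrm{S2}}
\newcommand{\aqprod}[3]{\left(#1;#2\right)_{#3}}
\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}

\title{The SPT-Crank for Marked Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
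\keywords{Andrews' spt-function; spt-crank; marked partitions; overpartitions; congruences.}
\subjclass[2020]{Primary 11P83, 05A17, 05A19}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Andrews, Garvan, and Liang explained the congruences modulo $5$ and $7$ for $\spt(n)$ by an spt-crank of signed vector partitions. Andrews, Dyson, and Rhoades asked for such a statistic on marked partitions, the objects that $\spt(n)$ counts. Chen, Ji, and Zang obtained one through an iterative bijection, and Garvan and Jennings-Shaffer gave a direct definition for overpartitions. Both papers left open the problem of a direct definition for ordinary partitions. We solve this problem with a closed formula. The formula extends to the two parameter spt function of Bringmann, Lovejoy, and Osburn, and so it also explains the simple congruences for $\Mspt(n)$ directly. We show further that the number of marked partitions of $n$ with spt-crank $m$ equals the number of partitions $\pi$ of $n$ that have rank at most $m$ and a part $\pi_i=i+m$. The proofs depend on a Durfee rectangle dissection, after which the small parts are reduced modulo the width of the rectangle.
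\end{abstract}

\maketitle

\section{Introduction}

This paper is about explaining congruences for smallest parts functions by statistics that can be read off from the partitions being counted. Andrews \cite{Andrews} defined $\spt(n)$ to be the total number of occurrences of the smallest part in the partitions of $n$, and he found three congruences for it.

\begin{theorem}[Andrews]
For $n\ge 0$,
\begin{align}
	\spt(5n+4) &\equiv 0 \pmod{5}, \label{eq:mod5}\\
	\spt(7n+5) &\equiv 0 \pmod{7}, \label{eq:mod7}\\
	\spt(13n+6) &\equiv 0 \pmod{13}. \label{eq:mod13}
\end{align}
\end{theorem}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ we write $\abs{\lambda}$ for the sum of the parts, $\#(\lambda)$ for the number of parts, $s(\lambda)$ for the smallest part, and $\nu(\lambda)$ for the multiplicity of the smallest part. A \emph{marked partition} of $n$ is a pair $(\lambda,k)$ with $\abs{\lambda}=n$ and $1\le k\le\nu(\lambda)$. There are $\spt(n)$ of them.

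We use the standard notation
\[
	\aqprod{a}{q}{n}=\prod_{i=0}^{n-1}(1-aq^i),\qquad
	\aqprod{a_1,\dots,a_t}{q}{n}=\prod_{i=1}^t\aqprod{a_i}{q}{n},\qquad
	\qbin{n}{i}=\frac{\aqprod{q}{q}{n}}{\aqprod{q}{q}{i}\aqprod{q}{q}{n-i}},
\]
where $n=\infty$ is allowed in the products, and $\zeta_t$ denotes a primitive $t$th root of unity. Andrews, Garvan, and Liang \cite{AGL} introduced the spt-crank generating function
\begin{equation}\label{eq:Sdef}
	\SA(z,q)=\sum_{s=1}^\infty\frac{q^s\aqprod{q^{s+1}}{q}{\infty}}{\aqprod{zq^s,z^{-1}q^s}{q}{\infty}}
	=\sum_{n=1}^\infty\sum_{m=-\infty}^\infty N_{\SA}(m,n)z^mq^n.
\end{equation}
The numbers $N_{\SA}(m,n)$ are signed counts of vector partitions, and their sum over $m$ is $\spt(n)$.

\begin{theorem}[Andrews, Garvan, and Liang]\label{thm:AGL}
For $n\ge0$, the coefficient of $q^{5n+4}$ in $\SA(\zeta_5,q)$ and the coefficient of $q^{7n+5}$ in $\SA(\zeta_7,q)$ vanish.
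\end{theorem}

This refines \eqref{eq:mod5} and \eqref{eq:mod7}. They also proved that $N_{\SA}(m,n)\ge0$. It is then natural to look for a statistic on marked partitions with this distribution, just as the crank of Andrews and Garvan \cite{AG} replaced the vector crank of \cite{Garvan1}. Andrews, Dyson, and Rhoades \cite{ADR} posed this problem. Chen, Ji, and Zang \cite{CJZ} interpreted $N_{\SA}(m,n)$ in terms of doubly marked partitions. They matched these with marked partitions by applying a transformation repeatedly until a stopping condition is met. They pointed out that this gives no explicit formula in terms of the marked partition, and they asked for a direct definition. The question is raised again in \cite[Section 3.3]{GJS} and \cite[Section 2]{Chen}. Recently Li, Lin, and Zang \cite{LLZ} used the bijection of \cite{CJZ} and the involution principle to arrange the marked partitions of $5n+4$ and $7n+5$ into cycles. That construction is also iterative.

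Our main result is a direct definition, given by a closed formula. One difficulty is that the $s$th summand of \eqref{eq:Sdef} cannot be the generating function of any statistic on the marked partitions with smallest part $s$. For instance, the coefficient of $q^5$ in the second summand is $z-1+z^{-1}$.

The same question can be asked for other smallest parts functions. Let $\sptb(n)$ count smallest parts in the overpartitions of $n$ whose smallest part is not overlined \cite{BLO2,GJS}. Let $\Mspt(n)$ count smallest parts in the partitions of $n$ that have no repeated odd part and whose smallest part is even \cite{ABL}. Both arise from the series
\begin{equation}\label{eq:SPTde}
	\mathrm{SPT}(d,e;q)=\sum_{s=1}^\infty
	\frac{q^s\aqprod{-dq^{s+1},-eq^{s+1}}{q}{\infty}}{(1-q^s)^2\aqprod{q^{s+1},deq^{s+1}}{q}{\infty}}
\end{equation}
of Bringmann, Lovejoy, and Osburn \cite{BLO1}. Garvan and Jennings-Shaffer \cite{GJS} studied the corresponding spt-cranks
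\[
	\SB(z,q)=\sum_{s=1}^\infty\frac{q^s\aqprod{q^{s+1},-q^{s+1}}{q}{\infty}}{\aqprod{zq^s,z^{-1}q^s}{q}{\infty}},
	\qquad
	\STwo(z,q)=\sum_{s=1}^\infty\frac{q^{2s}\aqprod{q^{2s+2},-q^{2s+1}}{q^2}{\infty}}{\aqprod{zq^{2s},z^{-1}q^{2s}}{q^2}{\infty}}.
\]

\begin{theorem}[Garvan and Jennings-Shaffer]\label{thm:GJS}
For $n\ge0$, the following coefficients vanish: that of $q^{3n}$ in $\SB(\zeta_3,q)$, that of $q^{3n+1}$ in $\STwo(\zeta_3,q)$, and those of $q^{5n+1}$ and $q^{5n+3}$ in $\STwo(\zeta_5,q)$.
\end{theorem}

Each summand of $\SB(z,q)$ has nonnegative coefficients, and they used this to define an spt-crank directly on marked overpartitions. The summands of $\STwo(z,q)$ do not have this property. In that case they gave only a signed interpretation, and they conjectured that the full series has nonnegative coefficients. Our formula covers all three series.

The spt-crank does not explain \eqref{eq:mod13}, and we do not give a statistic for that congruence. We return to this point in Section \ref{sec:remarks}.

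\section{Statement of Results and Preliminaries}\label{sec:results}

Let $(\lambda,k)$ be a marked partition. We put
\begin{equation}\label{eq:jg}
	j=\#\{i:\lambda_i\ge s(\lambda)+k+i\},\qquad g=j+k.
\end{equation}
The last $k$ parts of $\lambda$ equal $s(\lambda)$, so $j\le\#(\lambda)-k$. We set aside the first $j$ parts and the last $k$ parts, and we read the remaining parts modulo $g$. Let
\begin{equation}\label{eq:h}
	h(\lambda,k)=1+j+\#\{i:\ j<i\le\#(\lambda)-k,\ \ \lambda_i\not\equiv1,2,\dots,k-1 \pmod{g}\}.
\end{equation}
When $k=1$ no residue is excluded, and $h(\lambda,1)=\#(\lambda)$. We define
\begin{equation}\label{eq:crank}
	\sptcrank(\lambda,k)=h(\lambda,k)-k.
\end{equation}

\begin{theorem}\label{thm:main}
For all $m$ and $n$, exactly $N_{\SA}(m,n)$ marked partitions of $n$ have $\sptcrank$ equal to $m$. Consequently, the $\sptcrank$ is equidistributed modulo $5$ on the marked partitions of $5n+4$, and modulo $7$ on the marked partitions of $7n+5$.
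\end{theorem}

For the other spt functions we need one more parameter. Given an integer $r\ge0$, we replace \eqref{eq:jg} by
\begin{equation}\label{eq:jgr}
	j=\#\{i:\lambda_i\ge s(\lambda)+k+r+i\},\qquad g=j+k+r.
\end{equation}
We let $h_r(\lambda,k)$ be the right side of \eqref{eq:h} for these values of $j$ and $g$, and we put $\sptcrank_r(\lambda,k)=h_r(\lambda,k)-k$. The case $r=0$ is the definition above. We can find the joint distribution of $h_r$ and $k$.

\begin{theorem}\label{thm:joint}
For each $r\ge0$,
\begin{equation}\label{eq:joint}
	\sum_{(\lambda,k)}x^{h_r(\lambda,k)-1}y^{k-1}q^{\abs{\lambda}+rs(\lambda)}
	=\sum_{s=1}^\infty\frac{q^{(r+1)s}\aqprod{xyq^{s+1}}{q}{\infty}}{\aqprod{xq^s,yq^s}{q}{\infty}},
\end{equation}
where the sum on the left is over all marked partitions. In particular, the pairs $(h,k)$ and $(k,h)$ have the same distribution on the marked partitions of $n$.
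\end{theorem}

A \emph{decorated marked partition} is a marked partition $(\lambda,k)$ together with a triple $\rho=(\rho_1,\rho_2,\rho_3)$ of possibly empty partitions. We require that every part in $\rho$ be larger than $s(\lambda)$, and that $\rho_1$ and $\rho_2$ each have distinct parts. Let $r(\rho)$ be the total number of parts in $\rho$, let $\abs{\rho}$ be their sum, and let
\[
	w(\rho)=d^{\#(\rho_1)+\#(\rho_3)}e^{\#(\rho_2)+\#(\rho_3)}.
\]
These are the objects counted by \eqref{eq:SPTde}, with weight $w(\rho)q^{\abs{\lambda}+\abs{\rho}}$. We define the spt-crank of $(\lambda,k,\rho)$ to be $\sptcrank_{r(\rho)}(\lambda,k)$.

\begin{theorem}\label{thm:de}
Summing over all decorated marked partitions, we have
\begin{equation}\label{eq:de}
	\sum_{(\lambda,k,\rho)}w(\rho)\,x^{h_{r(\rho)}(\lambda,k)-1}y^{k-1}q^{\abs{\lambda}+\abs{\rho}}
	=\sum_{s=1}^\infty
	\frac{q^s\aqprod{xyq^{s+1},-dq^{s+1},-eq^{s+1}}{q}{\infty}}{\aqprod{xq^s,yq^s,deq^{s+1}}{q}{\infty}}.
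\end{equation}
In particular, the right side has nonnegative coefficients as a series in $d,e,x,y$, and $q$.
\end{theorem}

We apply these results to three families of objects.
\begin{enumerate}
\item[(a)] \emph{Marked overpartitions}, counted by $\sptb(n)$. These are pairs $(\pi,k)$, where $\pi$ is an overpartition whose smallest part is not overlined and $1\le k\le\nu(\pi)$. The spt-crank is $\sptcrank_r(\lambda,k)$, where $\lambda$ consists of the non-overlined parts of $\pi$ and $r$ is the number of overlined parts.
\item[(b)] \emph{Marked $M_2$-partitions}, counted by $\Mspt(n)$. These are the marked partitions $(\pi,k)$ in which no odd part is repeated and the smallest part is even. The spt-crank is $\sptcrank_r(\lambda,k)$, where $\lambda$ consists of the halves of the even parts of $\pi$ and $r$ is the number of odd parts.
\item[(c)] \emph{Marked partitions $(\lambda,k)$ with $k\ge2$}, counted by $\spt(n)-p(n)$ for $n\ge1$. Here we use the statistic $\sptcrank_1(\lambda^-,k-1)$, where $\lambda^-$ is $\lambda$ with one smallest part deleted.
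\end{enumerate}

\begin{theorem}\label{thm:others}
The generating functions of the statistics in \textup{(a)} and \textup{(b)} are $\SB(z,q)$ and $\STwo(z,q)$, respectively. Moreover, the following hold.
\begin{enumerate}
\item[(i)] The statistic in \textup{(a)} is equidistributed modulo $3$ on the objects of size $3n$.
\item[(ii)] The statistic in \textup{(b)} is equidistributed modulo $3$ on the objects of size $3n+1$, and modulo $5$ on those of size $5n+1$ and of size $5n+3$.
\item[(iii)] The statistic in \textup{(c)} is equidistributed modulo $5$ on the objects of size $5n+1$ and of size $5n+4$, and modulo $7$ on those of size $7n+1$ and of size $7n+5$.
\end{enumerate}
\end{theorem}

The nonnegativity of the coefficients of $\STwo(z,q)$, which is \cite[Conjecture 1]{GJS}, follows at once. Part (iii) explains the congruences $\spt(tn+1)\equiv p(tn+1)\pmod t$ for $t=5,7$, which are due to Garvan \cite{Garvan2}. The series behind (c) is the spt-crank-type function that Jennings-Shaffer \cite{JS} attached to Slater's Bailey pair B(2).

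Our last result describes $N_{\SA}(m,n)$ without any marks. The rank of a partition $\pi$ is $\pi_1-\#(\pi)$.

\begin{theorem}\label{thm:rank}
Fix $h,k\ge1$. The number of marked partitions $(\lambda,k)$ of $n$ with $h(\lambda,k)=h$ equals the number of partitions $\pi$ of $n$ with $\pi_k=h$ and rank at most $h-k$. Hence $N_{\SA}(m,n)$ is the number of partitions $\pi$ of $n$ that have rank at most $m$ and satisfy $\pi_i=i+m$ for some $1\le i\le\#(\pi)$.
\end{theorem}

The difference of the first positive crank and rank moments is the function $\ospt(n)$ of Andrews, Chan, and Kim \cite{ACK}. It equals $N_{\SA}(0,n)$; see \cite[Section 6]{GJS}. So $\ospt(n)$ counts the partitions of $n$ that have nonpositive rank and a fixed point $\pi_i=i$.

We will use three classical identities, all of which are in \cite[Chapters 2 and 3]{AndrewsBook}:
\begin{align}
	\sum_{i=0}^\infty\frac{\aqprod{a}{q}{i}}{\aqprod{q}{q}{i}}u^i&=\frac{\aqprod{au}{q}{\infty}}{\aqprod{u}{q}{\infty}},\label{eq:qbinomial}\\
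	\sum_{i=0}^\infty\qbin{N+i}{i}u^i&=\frac{1}{\aqprod{u}{q}{N+1}},\label{eq:finite}\\
	\sum_{j\ge0}q^{j^2}\qbin{M}{j}\qbin{N}{j}&=\qbin{M+N}{N}.\label{eq:vandermonde}
\end{align}
We also use that $\qbin{M+N}{N}$ generates the partitions with at most $M$ parts, each at most $N$. All series are formal power series in $q$.

Section \ref{sec:comb} contains examples and the combinatorial part of the argument. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:remarks} contains some remarks.

\section{Combinatorial Interpretations}\label{sec:comb}

\subsection{Examples}

\begin{example}
Let $\lambda=12+9+7+6+5+4+2+2+2+2$ and $k=3$. The inequality $\lambda_i\ge5+i$ holds for $i=1,2$, so $j=2$ and $g=5$. After we set aside the first two and the last three parts, the parts $7,6,5,4,2$ remain. Only $5$ and $4$ avoid the residues $1$ and $2$ modulo $5$. Thus $h=1+2+2=5$ and $\sptcrank(\lambda,3)=2$.
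\end{example}

\begin{example}[$n=4$]
The ten marked partitions of $4$ are as follows. Each residue modulo $5$ occurs twice.
\[
\begin{array}{lccccc}
(\lambda,k)&j&g&h&\sptcrank&\text{mod } 5\\ \hline
(4,\,1)&0&1&1&0&0\\
(3+1,\,1)&1&2&2&1&1\\
(2+2,\,1)&0&1&2&1&1\\
(2+2,\,2)&0&2&1&-1&4\\
(2+1+1,\,1)&0&1&3&2&2\\
(2+1+1,\,2)&0&2&2&0&0\\
(1+1+1+1,\,1)&0&1&4&3&3\\
(1+1+1+1,\,2)&0&2&1&-1&4\\
(1+1+1+1,\,3)&0&3&1&-2&3\\
(1+1+1+1,\,4)&0&4&1&-3&2
\end{array}
\]
\end{example}

\begin{example}[$n=9$]
The next table counts the $80$ marked partitions of $9$ according to $k$ and $h$. It is symmetric, as Theorem \ref{thm:joint} predicts, and each residue of $h-k$ modulo $5$ occurs $16$ times.
\[
\begin{array}{c|ccccccccc}
k\backslash h&1&2&3&4&5&6&7&8&9\\ \hline
1&1&4&7&6&5&3&2&1&1\\
2&4&8&5&1\\
3&7&5&1\\
4&6&1\\
5&5\\
6&3\\
7&2\\
8&1\\
9&1
\end{array}
\]
\end{example}

\begin{example}[$n=11$]
We have $\Mspt(11)=15$. Every marked $M_2$-partition of $11$ has $r=1$ and $j=0$. Each residue modulo $5$ occurs three times.
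\[
\begin{array}{llcccc}
(\pi,k)&\lambda&g&h_1&\sptcrank_1&\text{mod } 5\\ \hline
(9+2,\,1)&1&2&1&0&0\\
(7+4,\,1)&2&2&1&0&0\\
(7+2+2,\,1)&1+1&2&2&1&1\\
(7+2+2,\,2)&1+1&3&1&-1&4\\
(6+3+2,\,1)&3+1&2&2&1&1\\
(5+4+2,\,1)&2+1&2&2&1&1\\
(5+2+2+2,\,1)&1+1+1&2&3&2&2\\
(5+2+2+2,\,2)&1+1+1&3&1&-1&4\\
(5+2+2+2,\,3)&1+1+1&4&1&-2&3\\
(4+3+2+2,\,1)&2+1+1&2&3&2&2\\
(4+3+2+2,\,2)&2+1+1&3&2&0&0\\
(3+2+2+2+2,\,1)&1+1+1+1&2&4&3&3\\
(3+2+2+2+2,\,2)&1+1+1+1&3&1&-1&4\\
(3+2+2+2+2,\,3)&1+1+1+1&4&1&-2&3\\
(3+2+2+2+2,\,4)&1+1+1+1&5&1&-3&2
\end{array}
\]
\end{example}

\subsection{Reduction modulo $g$}

For $g\ge1$ we write $\res{m}{g}$ for the element of $\{1,\dots,g\}$ congruent to $m$ modulo $g$. Let $\mathcal{U}_g$ be the set of pairs $(s,\gamma)$ in which $s\ge1$ and $\gamma$ is a partition with all parts in the interval $[s,s+g]$. Let $\mathcal{V}_g$ be the set of pairs $(c,\beta)$ in which $c\ge1$ and $\beta$ is a partition with all parts at most $g$. Both $\gamma$ and $\beta$ may be empty.

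The following map is a variant of the bijections for partitions with bounded differences found by Breuer and Kronholm \cite{BK} and by Chapman \cite{Chapman}.

\begin{bij}\label{bij:fold}
Given $(s,\gamma)\in\mathcal{U}_g$, let $\beta$ be the partition with parts $\res{\gamma_i}{g}$, and define the integer $c$ by
\begin{equation}\label{eq:weight}
	gs+\abs{\gamma}=gc+\abs{\beta}.
\end{equation}
Then $(s,\gamma)\mapsto(c,\beta)$ is a bijection from $\mathcal{U}_g$ to $\mathcal{V}_g$.
\end{bij}

\begin{proof}
Fix $\beta$. We must show that $c$ takes each positive integer value exactly once on the pairs $(s,\gamma)$ for which $\gamma$ reduces to $\beta$.

Let $f_s$ be the number of parts of $\beta$ congruent to $s$ modulo $g$. The residue class of $s$ meets $[s,s+g]$ in the two endpoints, and every other class meets it once. So a pair $(s,\gamma)$ reducing to $\beta$ is determined by $s$ and the multiplicity $t$ of the part $s+g$ in $\gamma$. The values that occur are exactly those with $s\ge1$ and $0\le t\le f_s$.

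List the pairs $(s,t)$ in lexicographic order. The first is $(1,0)$, for which $\gamma=\beta$ and $c=1$. A step from $(s,t)$ to $(s,t+1)$ replaces a part $s$ by a part $s+g$. A step from $(s,f_s)$ to $(s+1,0)$ increases $s$ by one and does not change $\gamma$, since for both pairs all parts of $\gamma$ lie in $[s+1,s+g]$. Either step increases $gs+\abs{\gamma}$ by $g$, and so increases $c$ by one.
\end{proof}

\begin{example}[$g=3$]
For $\beta=3+1+1$ the list in the proof begins as follows.
\[
\begin{array}{c|ccccccc}
c&1&2&3&4&5&6&7\\ \hline
s&1&1&1&2&3&3&4\\
\gamma&3+1+1&4+3+1&4+4+3&4+4+3&4+4+3&6+4+4&6+4+4
\end{array}
\]
\end{example}

The bijection preserves the residues of the parts. By \eqref{eq:weight}, for indeterminates $u_1,\dots,u_g$ we therefore have
\begin{equation}\label{eq:fold}
	\sum_{(s,\gamma)\in\mathcal{U}_g}q^{gs+\abs{\gamma}}\prod_i u_{\res{\gamma_i}{g}}
	=\frac{q^g}{1-q^g}\prod_{b=1}^g\frac{1}{1-u_bq^b}.
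\end{equation}

\subsection{The generating function for a fixed mark}

Fix integers $1\le k\le a$. Let $\mathcal{A}$ be the set of pairs $(s,\mu)$ in which $s\ge1$ and $\mu$ is a possibly empty partition with all parts at least $s$. For $(s,\mu)\in\mathcal{A}$ we put
\begin{equation}\label{eq:Tdef}
	j=\#\{i:\mu_i\ge s+a+i\},\qquad g=j+a,\qquad
	T_{k,a}(s,\mu)=j+\#\{i:\ j<i\le\#(\mu),\ \res{\mu_i}{g}\ge k\},
\end{equation}
and we let
\[
	G_{k,a}(x)=\sum_{(s,\mu)\in\mathcal{A}}x^{T_{k,a}(s,\mu)}q^{as+\abs{\mu}}.
\]

\begin{proposition}\label{prop:G}
For $1\le k\le a$,
\begin{align}
	G_{k,a}(x)
	&=\sum_{j=0}^\infty\frac{x^jq^{(j+1)(j+a)}}
	{\aqprod{q}{q}{j}(1-q^{j+a})\aqprod{q}{q}{k-1}\aqprod{xq^k}{q}{j+a-k+1}}\label{eq:G1}\\
	&=\frac{\aqprod{xq}{q}{k-1}}{\aqprod{q}{q}{k-1}}\sum_{s=1}^\infty\frac{q^{as}}{\aqprod{xq^s}{q}{\infty}}.\label{eq:G2}
\end{align}
\end{proposition}

\begin{proof}
The sequence $\mu_i-i$ is strictly decreasing, so the indices counted by $j$ are $1,\dots,j$. It follows that $(s,\mu)$ has a given value of $j$ if and only if $\mu$ has at least $j$ parts and
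\begin{equation}\label{eq:durfee}
	\mu_i\ge s+g\quad(1\le i\le j),\qquad\qquad s\le\mu_i\le s+g\quad(j<i\le\#(\mu)),
\end{equation}
where $g=j+a$. This is the Durfee dissection, with a $j\times g$ rectangle, of the diagram that remains when the first $s$ columns of $\mu$ are removed.

Fix $j$. Let $\alpha_i=\mu_i-s-g$ for $1\le i\le j$, and let $\gamma$ consist of the parts $\mu_i$ with $i>j$. By \eqref{eq:durfee}, $\alpha$ is an arbitrary partition with at most $j$ parts, $(s,\gamma)$ is an arbitrary element of $\mathcal{U}_g$, and the two may be chosen independently. Since $a+j=g$, we have
\[
	as+\abs{\mu}=as+j(s+g)+\abs{\alpha}+\abs{\gamma}=jg+\abs{\alpha}+\bigl(gs+\abs{\gamma}\bigr).
\]
We now apply \eqref{eq:fold} with $u_b=1$ for $b<k$ and $u_b=x$ for $k\le b\le g$. The pairs with this value of $j$ contribute
\[
	\frac{x^jq^{jg}}{\aqprod{q}{q}{j}}\cdot\frac{q^g}{1-q^g}\cdot
	\frac{1}{\aqprod{q}{q}{k-1}\aqprod{xq^k}{q}{g-k+1}}
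\]
to $G_{k,a}(x)$. Summing over $j$ gives \eqref{eq:G1}.

Since $\aqprod{xq}{q}{k-1}\aqprod{xq^k}{q}{g-k+1}=\aqprod{xq}{q}{g}$, we can compare \eqref{eq:G1} term by term with its case $k=1$. This gives
\[
	G_{k,a}(x)=\frac{\aqprod{xq}{q}{k-1}}{\aqprod{q}{q}{k-1}}\,G_{1,a}(x).
\]
But $T_{1,a}(s,\mu)=\#(\mu)$, so the definition of $G_{1,a}$ gives
\[
	G_{1,a}(x)=\sum_{s=1}^\infty\frac{q^{as}}{\aqprod{xq^s}{q}{\infty}}.
\]
This proves \eqref{eq:G2}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:rank}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Fix $k\ge1$ and let $a=k+r$. Given a marked partition $(\lambda,k)$, let $s=s(\lambda)$ and let $\mu$ be $\lambda$ with its last $k$ parts deleted. This identifies the marked partitions with mark $k$ with the set $\mathcal{A}$, and
\[
	\abs{\lambda}+rs(\lambda)=as+\abs{\mu}.
\]
The values of $j$ and $g$ in \eqref{eq:jgr} and \eqref{eq:Tdef} agree. Since $k\le g$, a part $m$ avoids the residues $1,\dots,k-1$ modulo $g$ exactly when $\res{m}{g}\ge k$. Thus $h_r(\lambda,k)-1=T_{k,a}(s,\mu)$.

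By \eqref{eq:G2}, the left side of \eqref{eq:joint} is
\begin{align*}
	\sum_{k=1}^\infty y^{k-1}G_{k,k+r}(x)
	&=\sum_{s=1}^\infty\frac{q^{(r+1)s}}{\aqprod{xq^s}{q}{\infty}}
	\sum_{k=1}^\infty\frac{\aqprod{xq}{q}{k-1}}{\aqprod{q}{q}{k-1}}(yq^s)^{k-1}\\
	&=\sum_{s=1}^\infty\frac{q^{(r+1)s}}{\aqprod{xq^s}{q}{\infty}}\cdot
	\frac{\aqprod{xyq^{s+1}}{q}{\infty}}{\aqprod{yq^s}{q}{\infty}},
\end{align*}
where the last step is \eqref{eq:qbinomial}. The result is symmetric in $x$ and $y$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $r=0$, $x=z$, and $y=z^{-1}$ in \eqref{eq:joint} gives
\[
	\sum_{(\lambda,k)}z^{\sptcrank(\lambda,k)}q^{\abs{\lambda}}=\SA(z,q).
\]
If $t$ is prime, a sum $n_0+n_1\zeta_t+\dots+n_{t-1}\zeta_t^{t-1}$ with integer coefficients vanishes only when all the $n_i$ are equal. The equidistribution therefore follows from Theorem \ref{thm:AGL}.
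\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:de}]
Define $w_r=w_r(d,e,q)$ by
\[
	\frac{\aqprod{-duq,-euq}{q}{\infty}}{\aqprod{deuq}{q}{\infty}}=\sum_{r=0}^\infty w_ru^r.
\]
Suppose $s(\lambda)=s$. Subtracting $s$ from every part of $\rho$ shows that the sum of $w(\rho)q^{\abs{\rho}}$ over the allowed triples with $r(\rho)=r$ is $w_rq^{rs}$. The factor $w_r$ does not depend on $s$. So multiplying \eqref{eq:joint} by $w_r$ and summing over $r$ gives \eqref{eq:de}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:others}]
Put $x=z$ and $y=z^{-1}$ in \eqref{eq:de}. For (a) we take $d=1$ and $e=0$. Then only $\rho_1$ can be nonempty, its parts are the overlined parts, and the right side is $\SB(z,q)$.

For (b) we replace $q$ by $q^2$ and then take $d=0$ and $e=q^{-1}$. Now only $\rho_2$ can be nonempty. A part $m$ of $\lambda$ represents the even part $2m$, and a part $m$ of $\rho_2$ represents the odd part $2m-1>2s(\lambda)$. The right side is $\STwo(z,q)$. Parts (i) and (ii) now follow from Theorem \ref{thm:GJS}.

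For (iii), let $X=z+z^{-1}$ and
\[
	C_s=\frac{\aqprod{q^{s+1}}{q}{\infty}}{\aqprod{zq^s,z^{-1}q^s}{q}{\infty}}.
\]
Since $\abs{\lambda}=\abs{\lambda^-}+s(\lambda^-)$, the case $r=1$ of \eqref{eq:joint} shows that the statistic in (c) has generating function $B(z,q)=\sum_{s\ge1}q^{2s}C_s$. We have
\[
	(1-q^{s+1})C_{s+1}-(1-q^s)C_s=\bigl((1-X)q^s+q^{2s}\bigr)C_s.
\]
Here $C_s\to1$ as $s\to\infty$, and $(1-q)C_1$ is the crank generating function $C(z,q)$. Summing over $s\ge1$ gives
\begin{equation}\label{eq:B}
	B(z,q)=1-C(z,q)+(X-1)\SA(z,q).
\end{equation}
The coefficients of $q^{5n+4}$ in $C(\zeta_5,q)$ and of $q^{7n+5}$ in $C(\zeta_7,q)$ vanish \cite{Garvan1}. Together with Theorem \ref{thm:AGL}, this settles these two progressions.

For the other two, let $R(z,q)$ be the rank generating function. By \cite{AGL},
\[
	(2-X)\SA(z,q)=R(z,q)-C(z,q).
\]
Let $t=5$ or $7$ and $z=\zeta_t$. By the dissections of the rank and crank in \cite{AS,Garvan1}, the terms of $R(\zeta_t,q)$ with exponent congruent to $1$ modulo $t$ sum to
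\[
	P=q\,\frac{(q^{t^2};q^{t^2})_\infty}{(q^t,q^{t^2-t};q^{t^2})_\infty},
\]
and the corresponding terms of $C(\zeta_t,q)$ sum to $(X-1)P$. The corresponding terms of $\SA(\zeta_t,q)$ therefore sum to $P$. By \eqref{eq:B}, those of $B(\zeta_t,q)$ sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $W_{h,k}$ be the generating function for the marked partitions $(\lambda,k)$ with $h(\lambda,k)=h$. By the proof of Theorem \ref{thm:joint}, it is the coefficient of $x^{h-1}$ in $G_{k,k}(x)$. We take $a=k$ in \eqref{eq:G1} and expand $1/\aqprod{xq^k}{q}{j+1}$ by \eqref{eq:finite}. This gives
\begin{equation}\label{eq:W}
	W_{h,k}=q^{hk}\sum_{j=0}^{h-1}\frac{q^{j^2+j}}{\aqprod{q}{q}{j+k}}\qbin{j+k-1}{j}\qbin{h-1}{j}.
\end{equation}

Now let $\pi$ be a partition with $\pi_k=h$, and put $c=\#(\pi)-k$. Its diagram contains a $k\times h$ rectangle. Below the rectangle are $c$ rows with lengths between $1$ and $h$, and these are generated by $q^c\qbin{c+h-1}{c}$. To the right of the rectangle is a partition with at most $k-1$ parts. The rank of $\pi$ is at most $h-k$ exactly when $\pi_1-h\le c$, that is, when these parts are all at most $c$. So the partitions in the theorem are generated by
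\begin{equation}\label{eq:sym}
	q^{hk}\sum_{c=0}^\infty q^c\qbin{c+h-1}{c}\qbin{c+k-1}{c}.
\end{equation}
By \eqref{eq:vandermonde} and \eqref{eq:finite},
\begin{align*}
	\sum_{c=0}^\infty q^c\qbin{c+h-1}{c}\qbin{c+k-1}{c}
	&=\sum_{j=0}^{h-1}q^{j^2}\qbin{h-1}{j}\sum_{c=j}^\infty q^c\qbin{c}{j}\qbin{c+k-1}{c}\\
	&=\sum_{j=0}^{h-1}q^{j^2}\qbin{h-1}{j}\qbin{j+k-1}{j}\sum_{c=j}^\infty q^c\qbin{c+k-1}{c-j}\\
	&=\sum_{j=0}^{h-1}q^{j^2}\qbin{h-1}{j}\qbin{j+k-1}{j}\frac{q^j}{\aqprod{q}{q}{j+k}}.
\end{align*}
Thus \eqref{eq:sym} equals $W_{h,k}$, which is the first assertion.

For the second, we sum over the pairs with $h-k=m$ and use Theorem \ref{thm:main}. No partition is counted twice, because $\pi_i-i$ is strictly decreasing.
\end{proof}

\section{Remarks}\label{sec:remarks}

The sum of \eqref{eq:W} over $h-k=m$ is the series by which Andrews, Garvan, and Liang proved that $N_{\SA}(m,n)\ge0$. It is also the starting point of \cite{CJZ}. The argument of Section \ref{sec:comb} shows that each term of this series counts an explicit set of marked partitions.

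The formula \eqref{eq:crank} is close to the definition of the Andrews--Garvan crank. Suppose that $s(\lambda)=1$ and $k\ge2$. Then $\sptcrank(\lambda,k)$ is the number of parts larger than $k-1$, minus $k-1$, with one correction: the parts $\lambda_i=g+1$ with $i>j$ are not counted.

The numbers $\pi_i-i$ in Theorem \ref{thm:rank} are, up to a sign and a shift, members of Dyson's rank-set \cite{Dyson}. In this model the symmetry $N_{\SA}(m,n)=N_{\SA}(-m,n)$ is visible. The series \eqref{eq:sym} counts tuples $(h,k,c,\alpha,\beta)$ of size $hk+c+\abs{\alpha}+\abs{\beta}$, where $\alpha$ and $\beta$ have at most $h-1$ and $k-1$ parts respectively, and all parts are at most $c$. Exchanging $(h,\alpha)$ with $(k,\beta)$ is an involution that negates $h-k$. By \eqref{eq:finite}, its fixed points are generated by
\[
	\sum_{h=1}^\infty q^{h^2}\sum_{c=0}^\infty q^c\qbin{c+h-1}{c}_{q^2}
	=\sum_{h=1}^\infty\frac{q^{h^2}}{\aqprod{q}{q^2}{h}},
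\]
which is Ramanujan's third order mock theta function $\psi(q)$. This recovers the congruence $\sum_n\spt(n)q^n\equiv\psi(q)\pmod 2$, which follows from \cite{AGL2}.

Bijection \ref{bij:fold} mixes the different values of $s$, and this is how the negative coefficients in the summands of \eqref{eq:Sdef} are avoided. For the same reason, our argument does not separate overpartitions by the parity of the smallest part. The statistic of \cite{GJS} does, and it explains the congruences for $\sptb_1(n)$ and $\sptb_2(n)$.

Finally, no function of $h$ and $k$ can explain \eqref{eq:mod13}. Since $\spt(6)=26$, each class modulo $13$ would have to contain two marked partitions of $6$. But $(5+1,1)$, $(4+2,1)$, and $(3+3,1)$ all have $h=2$ and $k=1$. A statistic on marked partitions for the modulus $13$ must therefore use more information.

\end{document}
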